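# Pattern thresholds throughout the evolution of a random permutation with a given number of inversions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\sigma_{n,m}$ be a uniformly random permutation of length $n$ with $m$ inversions. For every fixed classical, consecutive or vincular pattern, we determine the probability that $\sigma_{n,m}$ contains it, up to $o(1)$ and uniformly over all $m$. This proves a conjecture of Bevan and Threlfall and identifies all critical windows. We also treat patterns that grow with $n$. For non-monotone consecutive patterns of arbitrary length, one explicit parameter governs containment throughout the evolution. For classical patterns of length $o(n)$, we determine all sublinear thresholds.

## 1. Introduction

Put $N=\binom n2$. A *vincular pattern* is a permutation $\pi$ of length $k$ in which some pairs of neighbouring positions are *tied*. An occurrence of $\pi$ in $\sigma$ is a subsequence in the same relative order as $\pi$ whose tied entries are adjacent in $\sigma$. The pattern is *classical* if it has no ties, and *consecutive* if all neighbouring positions are tied.

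Cut $\pi$ between positions $a$ and $a+1$ whenever they are untied and $\{\pi(1),\dots,\pi(a)\}=\{1,\dots,a\}$. The pieces are the *supercomponents* of $\pi$. For a classical pattern they are the sum-indecomposable components. A consecutive pattern has just one.

Write $f=f_\pi(n,m)$ for the probability that $\sigma_{n,m}$ contains $\pi$. Let $\bar\pi(i)=k+1-\pi(i)$, with the same ties. Then
$$f_\pi(n,m)=f_{\bar\pi}(n,N-m),\tag{1}$$
so it suffices to treat $m\le N/2$. Limits are as $n\to\infty$, and $u\ll v$ means $u/v\to0$.

### Previous results

The best previous results I know of are those of Bevan and Threlfall [4, Theorems 1–3]. Fix $\pi$, and let $s\ge1$ be the largest number of inversions in a supercomponent. They prove the following.

- $f\to0$ if $m\ll n^{1-1/s}$, and $f\to1$ if $n^{1-1/s}\ll m\ll n$.
- For consecutive $\pi$, the second range extends to $m\ll n^{1+1/k}$. Moreover, $f\to1-e^{-a^s}$ if $s\ge2$ and $m\sim an^{1-1/s}$.

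They also deduce from [12] that $f\to1$ for classical $\pi$ when $m\sim an^2$ with $0<a<1/2$. They conjecture [4, Conjecture 21] that, for a fixed consecutive pattern, $f\to1$ everywhere between the thresholds for appearance and disappearance. They do not determine the critical windows for classical or vincular patterns.

For the related Mallows model, in which the number of inversions is random, there are Poisson approximations and avoidance estimates for consecutive patterns [7, 8], and limit theorems for counts of fixed classical patterns [9].

### Fixed patterns

**Theorem 1.** *Fix a vincular pattern $\pi$. Let $s$ be the largest number of inversions in a supercomponent, let $r$ be the number of supercomponents with $s$ inversions, and put $\Lambda=m^s/n^{s-1}$.*

*(a) Uniformly in $0\le m\le N/2$,*
$$f=o(1)+\begin{cases}1,&s=0,\\ \mathbf 1\{m\ge r\},&s=1,\\ 1-e^{-\Lambda}\sum_{j=0}^{r-1}\Lambda^j/j!,&s\ge2.\end{cases}$$

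*(b) If $s\ge2$ and $n^{1-1/s}\ll m\ll n$, then $1-f=\exp(-(1+o(1))\Lambda)$.*

*(c) For each $\delta>0$ there is $c>0$ such that $1-f\le e^{-cn}$ whenever $n$ is large and $\delta n\le m\le N-\delta n$.*

With (1), part (a) covers every $m$. It contains the three main theorems of [4] and proves the conjecture.

### Consecutive patterns of any length

Let $[j]_q=1+q+\dots+q^{j-1}$ and $[n]_q!=[1]_q\cdots[n]_q$. The Mallows measure with parameter $q>0$ gives a permutation $\sigma$ of length $n$ probability $q^{\operatorname{inv}\sigma}/[n]_q!$. Its mean number of inversions increases strictly from $0$ to $N$ with $q$. For $0<m<N$, let $q=q(n,m)$ be the parameter at which this mean is $m$. Thus $q\le1$ exactly when $m\le N/2$.

**Theorem 2.** *Let $1\le m\le N/2$. Let $\pi$ be a consecutive pattern, possibly depending on $n$, with length $k\le n$ and $s\ge1$ inversions. Put*
$$\lambda=\frac{nq^s}{[k]_q!}.$$

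*(a) We have $1-f\le6e^{-\lambda/40}$. If $k\le n/2$, then also $f\le6\lambda$.*

*(b) Suppose $m\to\infty$. Then $f\to0$ if and only if $\lambda\to0$, and $f\to1$ if and only if $\lambda\to\infty$.*

*(c) If $1\ll m\ll n$ or $m\gg n$, then $f=1-e^{-\lambda}+o(1)$.*

*(d) If $m\to\infty$ and $\lambda$ is bounded, then $f=1-e^{-\kappa\lambda}+o(1)$. Here $\kappa$ is the probability that a Mallows permutation of length $2k$ with parameter $q$ has no occurrence starting at $2,\dots,k$, given that it has one starting at $1$.*

The number $\lambda$ is invariant under $(\pi,m)\mapsto(\bar\pi,N-m)$. So for non-monotone $\pi$ the theorem holds for all $0<m<N$, with $\min(m,N-m)$ replacing $m$ in the hypotheses of (b)–(d).

Also, $1/\lambda$ is a positive combination of powers of $q$, and hence convex in $\log q$. Each set $\{m:\lambda\ge t\}$ is therefore an interval. In this sense the conjecture holds for non-monotone patterns of every length.

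Long patterns can have sharp, superlinear thresholds.

**Corollary 3.** *Fix $\eta,\varepsilon\in(0,1)$. Suppose that $k\gg\sqrt{\log n}$ and $k!\le n^{1-\eta}$. Let $\pi$ be a consecutive pattern of length $k$ with $s\ge\eta k^2$ inversions, and put*
$$m^*=\frac{ns}{\log(n/k!)}.$$
*Then $f\to0$ if $m\le(1-\varepsilon)m^*$, and $f\to1$ if $(1+\varepsilon)m^*\le m\le N/2$. With $s=\binom k2$, the same holds for the probability of containing all $k!$ consecutive patterns of length $k$.*

### Classical and vincular patterns of growing length

Let $b$ be the largest number of entries in a run of mutually tied positions of $\pi$, so that $b=1$ for classical patterns. Let $s_1,\dots,s_\ell$ be the *nonzero* inversion numbers of the supercomponents. With independent mean-one exponential variables $E_j$, put
$$W(y)=\sum_{j=1}^{\ell}(n/y)^{s_j}E_j,\qquad F(y)=\mathbb P(W(y)\le n).$$

**Theorem 4.** *Let $\pi=\pi_n$ be a vincular pattern of length $k\ll n$, and let $1\ll m\ll n/b$. For every fixed $\varepsilon\in(0,1)$,*
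$$F((1-\varepsilon)m)-o(1)\le f\le F((1+\varepsilon)m)+o(1).$$

**Corollary 5.** *Under the same hypotheses, suppose $\ell\ge1$. Put $s=\max_js_j$, and define $m^*>0$ by*
$$\sum_{j=1}^{\ell}(n/m^*)^{s_j}=n.$$
*Then $f\to0$ if $m\ll m^*$, and $f\to1$ if $m\gg m^*$.*

*If moreover $s+m^*/n^{1-1/s}\to\infty$, then the threshold is sharp: for fixed $\varepsilon>0$, we have $f\to0$ if $m\le(1-\varepsilon)m^*$, and $f\to1$ if $m\ge(1+\varepsilon)m^*$.*

For example, a direct sum of $\ell$ indecomposable classical patterns with $s$ inversions each has $m^*=\ell^{1/s}n^{1-1/s}$. We do not determine thresholds of order $n$ or larger for growing classical patterns.

### Methods and notation

Theorem 2 rests on a comparison with the Mallows measure that loses only an absolute constant. The use of that measure was suggested in [4], and comparison by conditioning is classical; see [2]. Theorem 4 uses the Athreya–Karlin embedding of an urn in birth processes [3].

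For an interval $I$ of positions, $\sigma[I]$ denotes the pattern formed by the entries in $I$. The *inversion sequence* of $\sigma$ is
$$\xi_\sigma(j)=\#\{i<j:\sigma(i)>\sigma(j)\}.$$
The map $\sigma\mapsto\xi_\sigma$ is a bijection onto $\mathcal I=\{y\in\mathbb Z_{\ge0}^n:y_j<j\text{ for all }j\}$, and the terms of $\xi_\sigma$ sum to $\operatorname{inv}\sigma$. We use two facts. The first is immediate, and the second is [4, Proposition 7].

**(F1)** Coordinatewise, $\xi_{\sigma[I]}\le\xi_\sigma|_I$.

**(F2)** If $\xi_\sigma|_I=\xi_\beta$, then $\sigma[I]=\beta$, and every entry in $I$ exceeds every entry before $I$.

By (F2), $\sigma$ contains $\pi$ whenever the inversion sequences of the supercomponents of $\pi$ appear in $\xi_\sigma$, in order, on disjoint intervals.

## 2. Comparison with the Mallows measure

In Sections 2 and 3 we assume $1\le m\le N/2$. We write $\mathbb P$ for the law of $\sigma_{n,m}$ and $\mathbb Q$ for the Mallows measure with $q=q(n,m)\le1$. Thus $\mathbb P=\mathbb Q(\,\cdot\mid\operatorname{inv}=m)$.

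Under $\mathbb Q$, the variables $\xi_j=\xi_\sigma(j)$ are independent, with $\mathbb Q(\xi_j=y)=q^y/[j]_q$ for $0\le y<j$. We have $\mathbb Q(\xi_j\ge y)\le q^y$, and $\mathbb Q(\xi_j\ge1)\ge q/(1+q)$ for $j\ge2$. Summing the means gives
$$q\ge\frac m{m+n},\qquad \frac q{1+q}\le\frac m{n-1}.\tag{2}$$
For $q=e^{-\theta}<1$, differentiation of $\log[j]_q$ gives
$$\mathbb E_{\mathbb Q}\xi_j=\frac1{e^\theta-1}-\frac j{e^{j\theta}-1},\qquad \operatorname{Var}_{\mathbb Q}\xi_j=\frac1{4\sinh^2(\theta/2)}-\frac{j^2}{4\sinh^2(j\theta/2)}.\tag{3}$$
Since $u/\sinh u$ decreases, the variance increases with $j$. This also holds at $q=1$, where it equals $(j^2-1)/12$. For $j\ge2$ the variance is therefore at least $q/(1+q)^2\ge q/4$.

The following factorisation is well known for the Mallows measure; see [5].

**Lemma 6.** *Let $I_1,\dots,I_j$ be disjoint intervals. Under $\mathbb Q$, the patterns $\sigma[I_a]$ are independent Mallows permutations. They are jointly independent of the number of inversions not contained in a single $I_a$. Under both $\mathbb P$ and $\mathbb Q$, their joint law depends on the intervals only through their lengths.*

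*Proof.* Obtain $\sigma^\circ$ from $\sigma$ by sorting the entries within each $I_a$. The map $\sigma\mapsto(\sigma^\circ,\sigma[I_1],\dots,\sigma[I_j])$ is a bijection onto a product set, and
$$\operatorname{inv}\sigma=\operatorname{inv}\sigma^\circ+\sum_a\operatorname{inv}\sigma[I_a].$$
This proves the assertions about $\mathbb Q$. It also gives
$$\sum_{\sigma:\ \sigma[I_a]=\rho_a\ \forall a}z^{\operatorname{inv}\sigma}=[n]_z!\prod_a\frac{z^{\operatorname{inv}\rho_a}}{[\,|I_a|\,]_z!}.$$
Taking the coefficient of $z^m$ proves the assertion about $\mathbb P$. ∎

An integer-valued variable $X$ is *log-concave* if its support is an interval and its mass function is log-concave. Independent sums of such variables are log-concave. Write $M(X)=\max_y\Pr(X=y)$, and let $H(X)$ be the entropy. For log-concave $X$, Bobkov, Marsiglietti and Melbourne [6, Theorem 1.1 and Proposition 3.1] give
$$M(X)\le(\operatorname{Var}X+\tfrac14)^{-1/2},\qquad e^{2H(X)}\le18(\operatorname{Var}X+\tfrac1{12}).\tag{4}$$
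We have rounded their constant $17.07\ldots$ up to $18$.

**Lemma 7.** *Let $1\le K\le n/2$ and $S=\xi_1+\dots+\xi_K$. There is a function $D:\mathbb Z\to[0,6]$ such that*
$$\mathbb P(A)=\mathbb E_{\mathbb Q}[\mathbf 1_AD(S)]$$
*for every event $A$ determined by $\sigma[1,K]$. Moreover, for $y\ge0$,*
$$|D(y)-1|\le\frac{70\,(y+\mathbb E_{\mathbb Q}S)}{\sqrt{nq}}.$$

*Proof.* Let $T=\xi_{K+1}+\dots+\xi_n$. Under $\mathbb Q$ it is independent of $\sigma[1,K]$, so the identity holds with
$$D(y)=\frac{\mathbb Q(T=m-y)}{\mathbb Q(\operatorname{inv}=m)}.$$
Put $V=\operatorname{Var}_{\mathbb Q}(\operatorname{inv})$. Every sum of distinct $\xi_j$ is log-concave. In particular, the piecewise linear interpolation $\phi$ of $y\mapsto\log\mathbb Q(\operatorname{inv}=y)$ is concave on $[0,N]$. The mean of $\operatorname{inv}$ is the integer $m$, so Jensen's inequality gives $\phi(m)\ge\mathbb E_{\mathbb Q}\phi(\operatorname{inv})=-H(\operatorname{inv})$. By (4),
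$$\mathbb Q(\operatorname{inv}=m)\ge\bigl(18(V+\tfrac1{12})\bigr)^{-1/2}.$$
The variances of the $\xi_j$ increase, so $\operatorname{Var}T\ge V/2$. Hence
$$D(y)^2\le\frac{18(V+1/12)}{V/2+1/4}\le36.$$

Next split the summands of $T$ into two groups, each of size at least $\lfloor n/4\rfloor$. Call their sums $T_1,T_2$, labelled so that $\operatorname{Var}T_1\ge V/4$. We also have
$$\operatorname{Var}T_2+\tfrac14\ge(\lfloor n/4\rfloor+1)q/4\ge nq/16.$$
The mass function of $T_2$ is unimodal, so the absolute values of its successive differences sum to $2M(T_2)$. By convolution,
$$|\mathbb Q(T=y+1)-\mathbb Q(T=y)|\le2M(T_1)M(T_2).$$
Therefore
$$|D(y+1)-D(y)|\le\frac8{\sqrt{nq}}\sqrt{\frac{18(V+1/12)}{V/4+1/4}}\le\frac{70}{\sqrt{nq}}.$$
Finally, $\mathbb E_{\mathbb Q}D(S)=1$, so $|D(y)-1|\le\mathbb E_{\mathbb Q}|D(y)-D(S)|$. This gives the last assertion. ∎

Lemma 6 lets us move disjoint intervals to the start of the permutation. Thus
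$$\mathbb P(A)\le6\,\mathbb Q(A)\tag{5}$$
whenever $A$ is determined by the patterns on disjoint intervals of total length at most $n/2$.

## 3. Consecutive patterns

Let $\pi$ be as in Theorem 2. Let $A_i$ be the event that an occurrence starts at position $i$, and put $p=\mathbb Q(A_i)=q^s/[k]_q!$. Thus $\lambda=np$. Since $[k]_q!\ge(1+q)^{k-1}$,
$$kp\le\frac{kq}{1+(k-1)q}\le1.\tag{6}$$

**Lemma 8.** *Suppose $k\le n/4$. Let $i_0$ be the last descent of $\pi$, that is, the largest index with $\pi(i_0)>\pi(i_0+1)$. For $1\le d<k$, put $\omega_d=\mathbb Q(A_{1+d}\mid A_1)$. Then $\omega_d\le(1+q)^{1-d}$, and*
$$\omega_d=0\ \text{ if }d<k-i_0,\qquad \omega_d\le q(1+q)^{1-d}\ \text{ if }d>k-i_0.$$
*Consequently $\mathbb Q(A_1\cup\dots\cup A_k)\ge kp/5$.*

*Proof.* The event $A_{1+d}$ prescribes the pattern on $[k+1,k+d]$, which is independent of $A_1$. So $\omega_d\le1/[d]_q!\le(1+q)^{1-d}$.

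It also forces a descent at $i_0+d$. If $d<k-i_0$, this contradicts $A_1$. If $d>k-i_0$, both entries of this descent lie in $[k+1,k+d]$. The prescribed pattern then has an inversion, which supplies the extra factor $q$.

It follows that $\sum_d\omega_d\le1+q\sum_{d\ge2}(1+q)^{1-d}=2$. So $\sum_{i\le k}\mathbf 1_{A_i}$ has mean $kp$ and second moment at most $5kp$. The Cauchy–Schwarz inequality gives the last claim. ∎

### Proof of Theorem 2(a)

For $k\le n/2$, a union bound and (5) give $f\le6\lambda$.

If $k>n/4$, then $\lambda\le4$ by (6), and the bound on $1-f$ is trivial. Otherwise, take $\lfloor n/(4k)\rfloor\ge n/(8k)$ disjoint intervals of length $2k$. Under $\mathbb Q$ they contain $\pi$ independently, each with probability at least $kp/5$. By (5),
$$1-f\le6\exp\Bigl(-\frac n{8k}\cdot\frac{kp}5\Bigr)=6e^{-\lambda/40}.\qquad∎$$

### Proof of Theorem 2(b)–(d)

Here $m\to\infty$, so $L:=nq\to\infty$ by (2). Passing to subsequences, we may assume that $\lambda\to\lambda_0\in[0,\infty]$ and $\kappa\to\kappa_0$.

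If $\lambda_0=\infty$, part (a) gives $f\to1$. If $\lambda_0=0$ and $k\le n/2$, it gives $f\to0$. If $k>n/2$, apply part (a) to a consecutive subpattern of length $K=\lfloor n/2\rfloor$ that contains a descent. Since $1+q\ge2^q$, this gives $f\le6L\,2^{-q(K-1)}\to0$.

Now suppose $0<\lambda_0<\infty$. All three parts follow once we show that:

- $f\to1-e^{-\kappa_0\lambda_0}$;
- $\kappa_0\ge1/10$;
- $\kappa_0=1$ if $m\gg n$ or $m\ll n$.

**Step 1: size estimates.** We have
$$\lambda\le Lq^{s-1}2^{-q(k-1)}.\tag{7}$$
Hence $kq=O(\log L)$, so $k/n\to0$ and $kp\to0$. Fix $j\ge1$, put $K=2jk$, and let $S$ be as in Lemma 7. Then
$$s+\mathbb E_{\mathbb Q}S=O(\log^2L).\tag{8}$$
Indeed, if $q\ge1/2$, then $k=O(\log L)$, while $s,S\le K^2$. If $q<1/2$, then (7) gives $s=O(\log L)$, and $\mathbb E_{\mathbb Q}S\le2qK=O(\log L)$.

**Step 2: the Poisson limit.** We use the standard declumping device [1]. Put
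$$B_i=A_i\setminus(A_{i+1}\cup\dots\cup A_{i+k-1}),\qquad X=\sum_{i\le n-2k+1}\mathbf 1_{B_i}.$$
The event $B_i$ is determined by $\sigma[i,i+2k-1]$, and $\mathbb Q(B_i)=\kappa p$.

Consider $i_1<\dots<i_j$ with all gaps at least $2k$. Put $B=\bigcap_aB_{i_a}$ and $A=\bigcap_aA_{i_a}$, so that $B\subseteq A$. To compute $\mathbb P(B)$, Lemma 6 allows us to take $i_a=2k(a-1)+1$. The same lemma, applied to $\sigma[1,K]$, gives $\mathbb E_{\mathbb Q}[S\mid A]\le js+\mathbb E_{\mathbb Q}S$. Lemma 7 and (8) now give
$$|\mathbb P(B)-(\kappa p)^j|\le\mathbb E_{\mathbb Q}\bigl[\mathbf 1_A|D(S)-1|\bigr]\le p^j\,\frac{70(js+2\mathbb E_{\mathbb Q}S)}{\sqrt L}=o(p^j).$$
There are $(1+o(1))n^j/j!$ such tuples.

If some gap is less than $k$, then $B$ is empty. There are $O(kn^{j-1})$ remaining tuples, and each has $\mathbb P(B)\le6p^j$ by (5). Hence
$$\mathbb E_{\mathbb P}\binom Xj\to\frac{(\kappa_0\lambda_0)^j}{j!}\qquad\text{for every }j.$$
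By the method of moments, $\mathbb P(X=0)\to e^{-\kappa_0\lambda_0}$.

If $\pi$ occurs but $X=0$, its last occurrence starts after position $n-2k+1$. This has probability at most $6kp\to0$. Thus $f\to1-e^{-\kappa_0\lambda_0}$.

**Step 3: $\kappa_0\ge1/10$.** Suppose $A_i$ holds for some $i\le k$. Let $i'\le2k$ be the largest index for which $A_{i'}$ holds. Then either $B_{i'}$ holds, or $A_{i''}$ holds for some $2k<i''<3k$. By Lemmas 6 and 8,
$$kp/5\le2k\kappa p+(kp)^2.$$
Since $kp\to0$, the claim follows.

**Step 4: the case $m\gg n$.** We have $1-\kappa\le\sum_d\omega_d$, so it suffices to show that this sum tends to zero.

By (2), $q\to1$. Since $p\to0$, this forces $k\to\infty$. On $A_{1+d}$ we have $\xi_{k+1}-\xi_\pi(k+1-d)\in\{0,\dots,d\}$, and $\xi_{k+1}$ is independent of $A_1$. So $\omega_d\le(d+1)/[k+1]_q\to0$ for each fixed $d$. Since $\omega_d\le(1+q)^{1-d}$, dominated convergence applies.

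**Step 5: the case $m\ll n$.** Now $q\to0$ by (2). Let $t_d$ be the sum of the last $d$ terms of $\xi_\pi$. By (F1) and the independence of the $\xi_j$, we have $\omega_d\le q^{t_d}$.

The terms with $t_d\ge2$ contribute at most
$$\sum_d\min\{q^2,(1+q)^{1-d}\}\le q^{3/2}\sum_{d\ge1}(1+q)^{(1-d)/4}=O(\sqrt q).$$
If $\omega_d>0$, then $d\ge k-i_0$, and so $t_d\ge1$. It remains to consider those $d$ with $\omega_d>0$ and $t_d=1$. For such $d$, the overlap pattern $\rho=\pi[1,k-d]=\pi[d+1,k]$ has $s-1$ inversions.

Suppose $s\ge2$, so that $\rho$ has a descent. Viewed as a suffix of $\pi$, its last descent is at $i_0-d$. Viewed as a prefix, it retains every descent of $\pi$ except $i_0$, because $t_d=1$. So $i_0-d$ is the second-to-last descent of $\pi$. There is at most one such $d$, and it contributes at most $q$.

Suppose $s=1$. Then $\rho$ is increasing, so $d\ge i_0$. Together with $d\ge k-i_0$, this gives $d\ge k/2$. By Lemma 8 and the bound $\omega_{k-i_0}\le q$, these terms contribute at most $q+(1+q)^{2-k/2}$. This tends to zero, because the boundedness of $\lambda\ge L(1-q)^k$ forces $kq\to\infty$. ∎

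### Proof of Corollary 3

We may assume $m\ge1$. Put $g=\log(n/k!)$, so that $\eta\log n\le g\le\log n$. Put $\theta^*=g/s$, and write $q=e^{-\theta}$. The hypotheses give $k=o(\log n)$ and $1/n\ll\theta^*\ll1$.

By (3), the mean number of inversions at parameter $e^{-t}$ is $n/(e^t-1)+O(t^{-2})$. At $t=a\theta^*$, with $a>0$ fixed, this is asymptotic to $m^*/a$.

Suppose $m\ge(1+\varepsilon)m^*$. By monotonicity of the mean, $\theta\le(1-\varepsilon/3)\theta^*$ for large $n$. Then
$$\lambda\ge nq^s/k!\ge e^{\varepsilon g/3}\ge n^{\varepsilon\eta/3},$$
and Theorem 2(a) gives $f\to1$.

Suppose $m\le(1-\varepsilon)m^*$. Then $\theta=a\theta^*$ with $a=a(n)\ge1+\varepsilon$ for large $n$. The inequalities $u/(1+u)\le1-e^{-u}\le u$ give $[j]_q\ge j/(1+j\theta)$. Hence
$$\log\lambda\le g-ag+k\log(1+ak\theta^*)\le g-a\bigl(g-k\log(1+k\theta^*)\bigr).$$
Since $k\theta^*\le(\log n)/(\eta k)$ and $k=o(\log n)$, we have $k\log(1+k\theta^*)=o(g)$. So $\lambda\to0$, and $f\to0$.

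For the last assertion take $s=\binom k2$, decreasing $\eta$ if necessary. Below the threshold, the decreasing pattern is absent with probability tending to one. Above it, every length-$k$ pattern with an inversion has $\lambda\ge n^{\varepsilon\eta/3}$. The increasing pattern is contained in $2134\cdots(k+1)$, which has $\lambda\ge n^{\varepsilon\eta/3}/(k+1)$. Apply Theorem 2(a) and a union bound over these $k!\le n$ patterns. ∎

## 4. Vincular patterns in the sublinear range

From now on, $\mathbb P$ denotes probability in whichever model is being discussed.

For a supercomponent $\beta$ of $\pi$, let $\mathcal G(\beta)$ be the set of permutations $\gamma$ having an occurrence of $\beta$, with its ties, that uses the first and last entries of $\gamma$. Part (ii) below is the vincular form of [4, Proposition 14].

**Lemma 9.** *Let $\beta$ have length $h$ and $s$ inversions.*

*(i) If $s=0$, then $h\le b$. Otherwise $h\le5bs$.*

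*(ii) If $\gamma\in\mathcal G(\beta)$ has length $h+a$ and $s+u$ inversions, then $a\le u$.*

*(iii) For $0<z<1/16$,*
$$\sum_{\gamma\in\mathcal G(\beta)}z^{\operatorname{inv}\gamma}\le z^s(1-16z)^{-(h+2)}.$$

*Proof.* (i) At most $2s$ entries lie in an inversion. Every other entry is tied to its successor in $\beta$, if it has one, since otherwise $\beta$ could be cut there. These other entries form at most $2s+1$ runs, each of length at most $b$. Thus $h\le2s+(2s+1)b$.

(ii) Fix an occurrence using the first and last entries of $\gamma$, and call the other $a$ entries *extra*. An extra entry lies between two neighbouring entries of the occurrence, and these are necessarily untied. If it formed no inversion with the occurrence, $\beta$ could be cut there. So each extra entry forms an inversion with the occurrence, and these inversions are distinct.

(iii) Given $\beta$, the permutation $\gamma$ is determined by the positions $i$ of its extra entries and their displacements $\gamma(i)-i$. There are at most $\binom{h+a}a$ choices of positions.

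The number $|\gamma(i)-i|$ is at most the number of inversions involving position $i$. So the absolute displacements of the extra entries sum to at most $2u$. This leaves at most $2^a\binom{2u+a}a\le16^u$ choices of displacements. The sum is therefore at most
$$z^s\sum_{a\ge0}\binom{h+a}a\sum_{u\ge a}(16z)^u=z^s(1-16z)^{-(h+2)}.\qquad∎$$

The next lemma uses the word-overlap argument of Guibas and Odlyzko [10].

**Lemma 10.** *Consider an i.i.d. sequence of letters. Let $w$ be a word of length $h$ and probability $p>0$ that contains a letter of probability at most $z$. Let $\tau$ be the position at which the first copy of $w$ ends. Then $\tau$ is stochastically at most $h+(1+hz)E/p$, where $E$ is a mean-one exponential variable.*

*Proof.* Put $g_i=\mathbb P(\tau=i)$. Deleting the first letter shows that $g_{i+1}\le g_i$ for $i\ge h$.

Fix $i\ge h-1$. Consider the event that $\tau>i$ and that $w$ occupies positions $i+1,\dots,i+h$. It has probability $p\,\mathbb P(\tau>i)$. On this event, $\tau=i+h-d$ for some $0\le d<h$.

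If $d\ge1$, then $w$ has period $d$, so its last $d$ letters include every letter of $w$. The conditional probability that these $d$ letters follow position $\tau$ is thus at most $z$. Hence
$$p\,\mathbb P(\tau>i)\le g_{i+h}+z\sum_{d=1}^{h-1}g_{i+h-d}\le(1+hz)g_{i+1}.$$
With $p'=p/(1+hz)$, induction gives $\mathbb P(\tau>h-1+j)\le(1-p')^j$ for integers $j\ge0$. So $\mathbb P(\tau>h+u)\le e^{-p'u}$ for all real $u\ge0$. ∎

Let $R=\sum_\beta2|\beta|E_\beta$, where the sum runs over the supercomponents with no inversions, and the $E_\beta$ are further independent mean-one exponentials. Note that $\mathbb ER\le2k$.

**Proposition 11.** *Assume the hypotheses of Theorem 4. Put $x=m/n$ and fix $0<\delta<1/3$. There is $c>0$ such that, for large $n$,*
$$1-f\ge(1-2x)\,\mathbb P\bigl(W((1+2\delta)m)>n\bigr)-2e^{-cm},\tag{9}$$
$$(1-x)(1-f)\le\mathbb P\bigl(k+R+W((1-2\delta)m)>n\bigr)+2e^{-cm}.\tag{10}$$

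*Proof.* **The coupling.** Let $Y_1(t),Y_2(t),\dots$ be independent birth processes that start at $0$ and jump from $y$ to $y+1$ at rate $y+1$. Then
$$\mathbb P(Y_i(t)=y)=e^{-t}(1-e^{-t})^y,\qquad \mathbb P(Y_i(t)\ge y)\le t^y.$$
Put $Y=(Y_1,\dots,Y_n)$, and let $C$ be the state of $Y$ just after its $m$th jump.

A state $y$ with sum $m$ is reached by $m!/\prod_i y_i!$ jump sequences. Each has probability $\prod_i y_i!\big/\bigl(n(n+1)\cdots(n+m-1)\bigr)$. So $C$ is uniform on the nonnegative integer vectors with sum $m$. Conditioned on $C\in\mathcal I$, it is distributed as the inversion sequence of $\sigma_{n,m}$. By exchangeability,
$$\mathbb P(C\notin\mathcal I)\le\sum_{i=1}^n\mathbb P(C_1\ge i)\le\mathbb EC_1=x.$$

The time of the $m$th jump is a sum of independent exponentials with rates $n,\dots,n+m-1$. Put $t_\pm=(1\pm\delta)x$. Since $m\ll n$, Chernoff bounds show that
$$Y(t_-)\le C\le Y(t_+)\tag{11}$$
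except with probability at most $2e^{-cm}$, for some $c=c(\delta)>0$.

**Proof of (9).** Let $\beta_1,\dots,\beta_\ell$ be the supercomponents that have inversions, in order. Say that an interval $I$ *covers* $\beta_j$ in a sequence $y$ if $y|_I\ge\xi_\gamma$ for some $\gamma\in\mathcal G(\beta_j)$ of length $|I|$.

Let $\mathcal U$ be the set of $y\in\mathbb Z_{\ge0}^n$ in which $\beta_1,\dots,\beta_\ell$ are covered, in order, by disjoint intervals. By (F1), if $\sigma$ contains $\pi$, then $\xi_\sigma\in\mathcal U$.

Both $\mathcal I$ and the complement of $\mathcal U$ are decreasing sets. Harris's inequality [11] states that decreasing events are positively correlated under a product measure. Also $\mathbb P(Y(t_+)\notin\mathcal I)\le\sum_{i\ge1}t_+^i\le2x$. Using (11), we obtain
$$1-f\ge\mathbb P(C\in\mathcal I\setminus\mathcal U)\ge(1-2x)\,\mathbb P(Y(t_+)\notin\mathcal U)-2e^{-cm}.\tag{12}$$

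Now work in the infinite i.i.d. sequence $(Y_i(t_+))_{i\ge1}$. By Lemma 9, the probability that an interval covering $\beta_j$ starts at a given position is at most
$$p_j:=\bigl(t_+(1-16t_+)^{-7b}\bigr)^{s_j}.$$
Since $bx\to0$, for large $n$ we have $-\log(1-p_j)\le((1+2\delta)x)^{s_j}$ for all $j$.

Let $\tau_0=0$. Let $\tau_j$ be the least right endpoint of an interval that lies after $\tau_{j-1}$ and covers $\beta_j$. These are almost surely finite stopping times, so their increments are independent. Harris's inequality gives, for $u\ge0$,
$$\mathbb P(\tau_j-\tau_{j-1}>u)\ge(1-p_j)^{\lfloor u\rfloor}\ge\exp\bigl(-u((1+2\delta)x)^{s_j}\bigr).$$
So $\tau_\ell$ is stochastically at least $W((1+2\delta)m)$. Finally, $Y(t_+)\notin\mathcal U$ exactly when $\tau_\ell>n$. With (12), this proves (9).

**Proof of (10).** Let $Z_i=Y_i(t_-)$ if $Y_i(t_-)=Y_i(t_+)$, and let $Z_i$ be a new symbol $*$ otherwise. The $Z_i$ are i.i.d., and for integers $y\ge0$,
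$$\mathbb P(Z_i=y)=e^{-t_+}z^y,\qquad z:=(1-e^{-t_-})e^{-(t_+-t_-)}=(1-\delta+o(1))x.$$
Under (11), we have $C_i=Z_i$ whenever $i\le n$ and $Z_i\ne*$.

Search $Z$ from left to right for the inversion sequences of all the supercomponents, in order. Start each search after the end of the word just found. The search times are independent. If their total is at most $n$, if (11) holds, and if $C\in\mathcal I$, then (F2) shows that the permutation with inversion sequence $C$ contains $\pi$.

Consider a supercomponent of length $h$ with $s_j\ge1$ inversions. Its word has probability $p=e^{-ht_+}z^{s_j}$, and it contains a nonzero letter, whose probability is at most $z$. By Lemma 9(i), for large $n$ and all $j$,
$$\frac p{1+hz}\ge\bigl(ze^{-5b(t_++z)}\bigr)^{s_j}\ge((1-2\delta)x)^{s_j}.$$
By Lemma 10, its search time is stochastically at most $h+((1-2\delta)x)^{-s_j}E_j$.

A supercomponent $\beta$ with no inversions has length $h\le b$, so its word has probability $e^{-ht_+}\ge1/2$. Trying successive disjoint blocks of length $h$ shows that its search time is stochastically at most $h+2hE_\beta$.

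The total search time is therefore stochastically at most $k+R+W((1-2\delta)m)$. Since $\mathbb P(C\in\mathcal I)\ge1-x$, this proves (10). ∎

### Proof of Theorem 4

Take $\delta=\varepsilon/3$. The upper bound follows from (9), since $F$ is increasing and $m\to\infty$.

For the lower bound, all $s_j\ge1$, so
$$W((1-2\delta)m)\le\frac{1-3\delta}{1-2\delta}\,W((1-3\delta)m)\le(1-\delta)\,W((1-\varepsilon)m).$$
Also $\mathbb P(k+R>\delta n)\le3k/(\delta n)\to0$. Now apply (10). ∎

### Proof of Corollary 5

Put $w_j=(n/m^*)^{s_j}/n$. Then $\sum_jw_j=1$, and
$$F(am^*)=\mathbb P\Bigl(\sum_ja^{-s_j}w_jE_j\le1\Bigr).$$
For a nonempty index set $J$ and $u>0$, the exponential Markov inequality gives
$$\mathbb P\Bigl(\sum_{j\in J}w_jE_j\le u\Bigr)\le e\prod_{j\in J}(1+w_j/u)^{-1}\le\frac{eu}{\sum_{j\in J}w_j}.\tag{13}$$
Thus $F(am^*)\le ea$ for $a<1$. For $a>1$, Markov's inequality gives $F(am^*)\ge1-1/a$. With Theorem 4, this proves the first assertion.

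For sharpness, it suffices to show that $F(am^*)$ tends to $1$ for fixed $a>1$, and to $0$ for fixed $a<1$. Passing to subsequences, we have two cases.

- If $s\to\infty$, put $J=\{j:s_j\le s/2\}$. Since $(n/m^*)^s\le n$, we have $w_j\le n^{-1/2}$ for $j\in J$.
- If $s$ is bounded, let $J$ contain every index. Then $m^*\gg n^{1-1/s}$, so $w_j=(n^{1-1/s_j}/m^*)^{s_j}\to0$ uniformly in $j$.

Put $w=\sum_{j\in J}w_j$. In both cases, Chebyshev's inequality shows that $\sum_{j\in J}w_jE_j-w\to0$ in probability.

Let $a>1$. The indices in $J$ contribute at most $1/a+o(1)$ in probability to $\sum_ja^{-s_j}w_jE_j$. The contribution of the other indices has mean tending to zero. So $F(am^*)\to1$.

Let $a<1$. If $w\ge\sqrt a$, the indices in $J$ contribute at least $a^{-1/2}-o(1)$ in probability, so $F(am^*)\to0$. If $w<\sqrt a$, we are in the case $s\to\infty$. Applying (13) to the complement of $J$ gives $F(am^*)\le ea^{s/2}/(1-\sqrt a)\to0$. ∎

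## 5. Proof of Theorem 1

**(c)** By (1), we may assume $m\le N/2$. Append the entries $k+2,k+1$ to $\pi$, and regard the result as a consecutive pattern. It has an inversion, and each of its occurrences contains an occurrence of $\pi$. By (2), $q\ge\delta/(1+\delta)$, so its parameter $\lambda$ is at least a positive constant times $n$. Apply Theorem 2(a).

**(b)** Put $x=m/n$. Then $\Lambda=nx^s\to\infty$, and $\Lambda=mx^{s-1}=o(m)$. Fix $0<\delta<1/3$.

Keeping a single term of $W$ with $s_j=s$ shows that the probability in (9) is at least $e^{-(1+2\delta)^s\Lambda}$.

Let $\Gamma_j$ denote a sum of $j$ independent mean-one exponentials. For large $n$, the variable $R+W((1-2\delta)m)$ is stochastically at most $((1-2\delta)x)^{-s}\Gamma_k$. Since $\mathbb P(\Gamma_k>y)=e^{-(1+o(1))y}$ as $y\to\infty$, the probability in (10) is at most $e^{-((1-2\delta)^s+o(1))\Lambda}$.

The terms $2e^{-cm}$ are negligible, because $\Lambda=o(m)$. Letting $\delta\to0$ proves (b).

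**(a)** It suffices to prove the estimate along every sequence $m=m(n)$. Passing to subsequences, there are three cases.

*Case 1: $m\ge\delta n$ for a fixed $\delta>0$.* By (c), $f\to1$. The claimed expression also tends to $1$.

*Case 2: $1\ll m\ll n$.* We apply Theorem 4. Fix $a>0$. If $s=0$, then $F\equiv1$. If $s=1$, then $F(am)=\mathbb P(\Gamma_r\le am)\to1$. If $s\ge2$, then
$$x^sW(am)=\sum_ja^{-s_j}x^{s-s_j}E_j$$
converges in distribution to $a^{-s}\Gamma_r$. This limit has a continuous distribution, so
$$F(am)=\mathbb P(\Gamma_r\le a^s\Lambda)+o(1).$$
As $a\to1$, the probability on the right tends to $\mathbb P(\Gamma_r\le\Lambda)$, uniformly in $\Lambda$. Hence
$$f=\mathbb P(\Gamma_r\le\Lambda)+o(1)=1-e^{-\Lambda}\sum_{j=0}^{r-1}\frac{\Lambda^j}{j!}+o(1).$$

*Case 3: $m$ is constant.* Consider the zero–one sequences with $m$ ones, separated from each other and from both ends by at least $2k+m$ zeros. They are inversion sequences. They form a proportion $1-o(1)$ of all $\binom{n+m-1}m$ nonnegative integer sequences with sum $m$. So, with probability tending to one, $\sigma_{n,m}$ is the identity with $m$ widely separated adjacent pairs exchanged.

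By Lemma 9(ii), an occurrence of a supercomponent in such a permutation spans at most $k+m$ positions. It therefore has at most one inversion. Thus $f\to0$ if $s\ge2$, in agreement with $\Lambda\to0$.

If $s\le1$, then $\pi$ has $rs$ inversions, so $m\ge rs$ is necessary for containment. By (F2), it is also sufficient for these permutations. This gives the cases $s=0$ and $s=1$. ∎
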